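\documentclass[11pt,fleqn]{article}
\usepackage{fullpage,amsmath,amssymb,latexsym}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Maximum Traveling Salesman Problem\\
in Planar, Minor-Free, and High-Dimensional Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximation schemes for longest tours are known when the cities lie in a
space of low dimension. We show that no bound on the dimension is needed.
The Maximum TSP has an efficient polynomial-time approximation scheme for
shortest-path distances in planar graphs, in graphs excluding any fixed minor,
in polygons with holes, and on polyhedral terrains. For the same distances we
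give approximation schemes for the Maximum Scatter TSP and for the longest
embedding of any regular graph of bounded treewidth.

The result on tours comes from an exact characterization. In a class of metric
spaces, the longest tour is asymptotically as long as the longest cycle cover if
and only if one configuration, a {\em comatching}, has bounded size. In that
case a patching algorithm is asymptotically optimal.

Finally, we prove that the Maximum TSP is Max-SNP-hard under every $L_p$ norm
with $1\le p<\infty$ when the dimension is part of the input. This confirms two
conjectures of Barvinok, Fekete, Johnson, Tamir, Woeginger, and Woodroofe. Unless
P${}={}$NP, there is no approximation scheme even in dimension $O(\log n)$, and this
bound is tight.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of the problems studied here is a list of $n$ {\em cities}, which are
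points of a metric space and may coincide, together with the matrix of their
distances $d(x,y)$. The {\em Maximum TSP} asks for a tour of the cities with the
largest total length. The {\em Maximum Scatter TSP} asks for a tour whose shortest
edge is as long as possible.

For general metrics, neither problem has a polynomial-time approximation scheme
(PTAS) unless P${}={}$NP. The Maximum TSP is Max-SNP-hard~\cite{BFJTWW,PY}; Hassin and
Rubinstein~\cite{HR} gave an algorithm with asymptotic ratio $7/8$. For the Maximum
Scatter TSP, Arkin, Chiang, Mitchell, Skiena, and Yang~\cite{ACMSY} achieved
the ratio $1/2$ and showed that it is best possible.

Geometry changes this picture. Serdyukov~\cite{Serd} and Barvinok~\cite{Barv} found
approximation schemes for the Maximum TSP in normed spaces of fixed dimension.
Barvinok, Fekete, Johnson, Tamir, Woeginger, and Woodroofe~\cite{BFJTWW} solved the
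problem exactly for fixed polyhedral norms. For spaces of bounded doubling
dimension, Kozma and M\"omke~\cite{KM} gave a scheme for the Maximum Scatter TSP,
and Shenmaier~\cite{Shen} gave one for the Maximum TSP.

These results group the cities, or the directions between them, into a few
classes whose members are nearly interchangeable. Such a grouping is not
provided by a road network or by a region with obstacles. Shortest-path metrics
of planar graphs have unbounded doubling dimension, and as far as we know no
approximation scheme for either problem was available for them. Our main result
supplies one.

\begin{theo}
\label{th:main}
Fix a graph $K$, and let the cities be vertices of a $K$-minor-free graph with
nonnegative edge lengths, under shortest-path distances. For every $\eps>0$, one
can find a solution of value at least $1-\eps$ times the optimum
\begin{itemize}\itemsep=0pt
\item[(a)] for the Maximum TSP, in time $f(K,\eps)\,n^{O(1)}$;
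\item[(b)] for the Maximum Scatter TSP, in time $n^{f(K,\eps)}$.
\end{itemize}
Here $f$ depends only on $K$ and $\eps$. The algorithms are deterministic and
use only the distance matrix.
\end{theo}

Thus, if P${}\ne{}$NP, either problem has a PTAS on a minor-closed class of
edge-weighted graphs exactly when the class does not contain all graphs. The
theorem also covers geodesic distances in polygons with any number of holes and on
polyhedral terrains. Indeed, overlaying one shortest path for each pair of cities
gives a planar graph with the same distances.

Two configurations take over the role of dimension. Let $0<\eps<1$, and consider
pairs of points $(p_1,q_1),\ldots,(p_k,q_k)$. They form an {\em $\eps$-ladder} of
size $k$ if there is a $\rho>0$ with
\[
d(p_i,q_i)>(1+\eps)\rho\ \mbox{ for all } i,\qquad
d(p_i,q_j)\le\rho\ \mbox{ for all } i<j .
\]
We say that they form an {\em $\eps$-comatching} if there is an $R>0$ such that
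$d(p_i,q_i)\ge R$ for all $i$, and
\[
d(p_i,q_j)<(1-\eps)R,\qquad d(p_i,p_j)+d(q_i,q_j)<2(1-\eps)R
\qquad\mbox{for all } i\ne j .
\]
A class of metric spaces has {\em bounded ladders} if, for each $\eps$, the sizes of
the $\eps$-ladders in its members are bounded. {\em Bounded comatchings} are defined
in the same way. An $\eps$-comatching is an $\eps$-ladder with $\rho=(1-\eps)R$, so
the first property implies the second.

Up to a change of parameters, the largest size of a ladder is the {\em scatter
dimension}, introduced by Abbasi et al.~\cite{Abb} for clustering problems. The only
fact about minors that we use is the following theorem.

\begin{prop}[Bourneuf and Pilipczuk \cite{BP}]
\label{pr:BP}
For every graph $K$, the shortest-path metrics of edge-weighted $K$-minor-free
graphs have bounded ladders.
\end{prop}

A {\em cycle cover} is a set of disjoint cycles that together visit all cities. We
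allow cycles on two cities, whose edge then counts twice. The maximum length $A$ of a
cycle cover can be found by solving an assignment problem, and it is an upper
bound on the length of every tour. We determine exactly when this bound is
asymptotically tight.

\begin{theo}
\label{th:patch}
\begin{itemize}\itemsep=0pt
\item[(a)] Let $1/\eps\ge2$ and $k\ge1$ be integers, and suppose that the cities
contain no $\eps$-comatching of size greater than $k$. In time polynomial in $n$ and
$1/\eps$, one can find a tour of length at least
\[
\left(1-3\eps-\frac{3k}{\eps^3n}\right)A .
\]
\item[(b)] If a class of spaces contains arbitrarily large $\eps$-comatchings, then
it contains arbitrarily large instances in which no tour is longer than
$(1-\eps/12)A$.
\end{itemize}
\end{theo}

The algorithm in part (a) gives up a few edges entirely. For the Maximum Scatter
TSP a single short edge ruins the tour, so a different argument is required.

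\begin{theo}
\label{th:scatter}
The Maximum Scatter TSP has a PTAS in every class of metric spaces with bounded
ladders.
\end{theo}

The same hypothesis handles structures other than tours. Given a graph $H$ on $n$
vertices, the {\em Longest Embedding} problem asks for a bijection $\pi$ from its
vertices to the cities that maximizes $\sum_{uv\in E(H)}d(\pi(u),\pi(v))$. Special
cases include partitions into triangles of maximum total perimeter, and covers by cycles
with prescribed numbers of cities. For a closely related problem in normed spaces,
see \'Custi\'c, Klinz, and Woeginger~\cite{CKW}.

\begin{theo}
\label{th:embed}
In every class of metric spaces with bounded ladders, Longest Embedding has a PTAS
for regular graphs $H$ of fixed degree and bounded treewidth.
\end{theo}

On the negative side, Barvinok et al.~\cite{BFJTWW} studied $L_p$ norms with the
dimension as part of the input. They proved that the Maximum TSP is NP-hard for
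$p>1$ and Max-SNP-hard for $p=\infty$. They conjectured NP-hardness for $p=1$ and
Max-SNP-hardness for all finite $p$. Both conjectures are true.

\begin{theo}
\label{th:hard}
For each fixed $1\le p<\infty$, the Maximum TSP under the $L_p$ norm is Max-SNP-hard
when the dimension is part of the input. Unless P${}={}$NP, it has no PTAS even in
dimension $O(\log n)$.
\end{theo}

The paper is organized as follows. Section~\ref{sec:patch} proves
Theorem~\ref{th:patch}, and Section~\ref{sec:scatter} proves
Theorem~\ref{th:scatter}. With Proposition~\ref{pr:BP}, these give
Theorem~\ref{th:main}. Section~\ref{sec:embed} treats longest embeddings, and
Section~\ref{sec:hard} treats normed spaces of growing dimension.
Section~\ref{sec:conc} lists open problems.

\section{Longest Tours and Cycle Covers}
\label{sec:patch}

\subsection{A Patching Algorithm}

If $pq$ and $p'q'$ are edges on different cycles of a cover, replacing them by $pp'$
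and $qq'$ merges the two cycles. Exchanges of this kind are the basis of the
algorithms in \cite{KS,Serd,Shen}. The absence of comatchings may give us only one of
the two long edges that an exchange needs. We therefore also merge whole sequences
of cycles at once.

For this we use the theorem of Gallai and Milgram~\cite{GM}: if a digraph has no
independent set of more than $k$ vertices, then its vertices can be partitioned
into at most $k$ directed paths. The standard proof finds the paths in polynomial
time.

We may assume $A>0$. Start from a cycle cover of length $A$, call its edges
{\em original}, and put $\mu=A/n$. For $0\le j<\eps^{-2}$, let $R_j=j\eps\mu$. An
original edge has {\em class} $j$ if its length lies in $[R_j,R_j+\eps\mu)$. The
original edges without a class have length at least $\mu/\eps$, so there are at most
$\eps n$ of them.

\medskip\noindent{\bf Step 1.}
While two different cycles contain original edges $pq$ and $p'q'$ of the same class
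$j$ with
\[
d(p,p')+d(q,q')\ge2(1-\eps)R_j
\]
for some naming of their ends, replace these edges by $pp'$ and $qq'$.

\medskip\noindent{\bf Step 2.}
On each cycle $i$ that still has an original edge with a class, select one such edge
$p_iq_i$. For each class $j$, form a digraph on the cycles whose selected edge has
class $j$. It has an arc from $i$ to $i'$ if $d(p_i,q_{i'})\ge(1-\eps)R_j$. Partition
this digraph into paths by the Gallai--Milgram theorem. For each path
$i_1,\ldots,i_s$, replace the selected edges by
\[
p_{i_1}q_{i_2},\ \ldots,\ p_{i_{s-1}}q_{i_s},\ p_{i_s}q_{i_1}.
\]
This turns the $s$ cycles into one.

\medskip\noindent{\bf Step 3.}
While there are several cycles, merge two of them by exchanging a shortest edge of
the current cover with any edge of another cycle.

\medskip\noindent{\bf Proof of Theorem~\ref{th:patch}(a): }
During Step 1, every cycle has at least two original edges, since a merge uses one
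from each of the two cycles. Hence at most $\eps n/2$ cycles receive no selected
edge.

Consider an independent set in the digraph of a class $j\ge1$. Its selected edges
form an $\eps$-comatching with $R=R_j$: one of the required upper bounds holds
because there are no arcs, and the other because Step 1 has ended. The digraph of class $0$ has
at most one vertex, again because Step 1 has ended. So Step 2 uses at most
$k/\eps^2$ paths, and at most $k/\eps^2+\eps n/2$ cycles remain after it.

In Steps 1 and 2, the loss is at most $\eps\mu+\eps\ell$ for each replaced edge of
length $\ell$, except for one edge on each path, which has length less than
$\mu/\eps$. Only original edges are replaced. These steps therefore lose at most
$2\eps A+k\mu/\eps^3$.

In Step 3, a shortest edge $pq$ has length at most $\mu$, since no cover is longer
than $A$. By the triangle inequality,
$d(p,p')+d(q,q')\ge d(p',q')-d(p,q)$. Thus each exchange loses at most $2\mu$.
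The total loss is at most
\[
2\eps A+\frac{k\mu}{\eps^3}+2\mu\left(\frac{k}{\eps^2}+\frac{\eps n}{2}\right)
\le\left(3\eps+\frac{3k}{\eps^3n}\right)A .
\]
\qed

For $n\ge k/\eps^4$, the tour has length at least $(1-6\eps)A$. Smaller instances can
be solved by enumeration. So every class with bounded comatchings has a scheme with
running time $f(\eps)\,n^{O(1)}$, and Theorem~\ref{th:main}(a) follows.

\subsection{Comatchings Are Obstructions}

\noindent{\bf Proof of Theorem~\ref{th:patch}(b): }
In an $\eps$-comatching, all distances $d(p_i,p_j)$ are less than $2R$. By Ramsey's
theorem, for every $m\ge3$ the class contains an $\eps$-comatching of size $m$ in
which these distances, for $i\ne j$, differ from one another by at most $\eps R$.
Take its $2m$ points as the cities, and let $S=\sum_i d(p_i,q_i)$. Then $A\ge2S$.
For distinct $i,j,l$ we have
\[
d(p_i,q_i)\le d(p_i,q_j)+d(q_j,p_l)+d(p_l,q_i)<3R,
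\]
so $mR\le S\le3mR$.

A tour has as many edges of the form $p_ip_j$ as of the form $q_iq_j$. Any edge of
the first form and any edge of the second have total length at most $(2-\eps)R$.
Therefore the tour edges that are not of the form $p_iq_i$ have average length at most
$(1-\eps/2)R$. Each edge $p_iq_i$ is longer than this and is used at most once.
Hence the tour has length at most
\[
S+m(1-\eps/2)R\le2S-\eps mR/2\le(1-\eps/12)\,2S\le(1-\eps/12)A .
\]
\qed

\section{The Maximum Scatter TSP}
\label{sec:scatter}

It is easy to find a cycle cover with only long edges, but it may be impossible to
patch that cover into a tour. We show that a bounded piece of an optimal tour
prevents this. Every cover that agrees with the piece, in a sense defined below,
can be patched.

\subsection{Compatible Arcs}

Fix $\eps$, let $L\ge1$ bound the size of $\eps$-ladders, and put $k=2^L$. In this
section tours and cycle covers are directed. Fix a threshold $R>0$, and call an arc
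$(p,q)$ {\em long} if $d(p,q)\ge R$. Two distinct long arcs $(p,q)$ and $(p',q')$ are
{\em compatible} if
\[
d(p,q')>(1-\eps)R\quad\mbox{and}\quad d(p',q)>(1-\eps)R .
\]
To {\em exchange} them is to replace them by $(p,q')$ and $(p',q)$. If they lie on
different cycles, this merges the cycles.

\begin{lemm}
\label{le:compat}
Among any $k$ long arcs, two are compatible.
\end{lemm}

\proof
Otherwise there is a tournament on the $k$ arcs in which $(p,q)$ beats $(p',q')$ only
if $d(p,q')\le(1-\eps)R$. A tournament on $2^L$ vertices has a transitive
subtournament on $L+1$ vertices. In its order, these arcs form an $\eps$-ladder with
$\rho=(1-\eps)R$, a contradiction.
\qed

\subsection{Skeletons}

A {\em skeleton} consists of a set $Z$ of long arcs, a subset $S\subseteq Z$ called
the {\em sample}, and a collection of disjoint compatible pairs of arcs from
$Z\setminus S$. A cycle cover {\em fits} the skeleton if it contains $Z$, and each of
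its other arcs is long and compatible with at least $k$ arcs of the sample.

The following procedure patches a fitting cover.
\begin{quote}
\begin{itemize}\itemsep=0.2ex
\item[(P1)] Go through the pairs of the skeleton. Exchange a pair if its arcs
currently lie on different cycles.
\item[(P2)] Call a cycle {\em free} if none of its cities is an end of an arc of
$Z$. While there are at least $k$ free cycles, take one arc of the initial cover from
each, and exchange two compatible ones.
\item[(P3)] For each remaining free cycle, exchange one of its arcs from the
initial cover with a compatible sample arc that has not yet been used.
\end{itemize}
\end{quote}

\begin{lemm}
\label{le:skel}
Suppose that some tour $T$ has only long arcs. Then $T$ fits a skeleton with
$|Z|\le3k^3$ such that (P1)--(P3) turn every fitting cover into a tour whose arcs are
all longer than $(1-\eps)R$.
\end{lemm}

\proof
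We build the sample in $k$ rounds. Each round adds a maximal set of pairwise
incompatible arcs among the arcs of $T$ not yet chosen. By Lemma~\ref{le:compat},
$|S|\le k^2$. By maximality, every arc of $T\setminus S$ is compatible with an arc
from each round. So $T$ fits every skeleton with this sample and with
$Z\subseteq T$.

The arcs of $T\setminus S$ form at most $k^2$ paths. We scan each path, starting with
its first arc as the {\em pivot}. If the pivot $e$ is compatible with a later arc of
the path, let $f$ be the last such arc. Put $e$ and $f$ into $Z$ as a pair, and take
the arc after $f$ as the next pivot. If there is no such arc, put $e$ into $Z$ and take
the arc after $e$ as the next pivot. The scan stops at the end of the path.

Every later pivot lies beyond all arcs of the path that are compatible with $e$. So
the pivots of one path are pairwise incompatible, and there are fewer than $k$ of
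them. After adding $S$ to $Z$, we have $|Z|\le k^2+2k\cdot k^2\le3k^3$.

List the arcs of $Z$ in their order along $T$. By construction, two successive arcs
either share a city or form a pair. Now take any fitting cover. After a pair has been
considered in (P1), the ends of both its arcs lie on one cycle, and no cycle is ever
split. Hence, after (P1), all ends of arcs of $Z$ lie on a single cycle. This cycle
still contains all sample arcs. All other cycles are free and unchanged.

Every free cycle has at least two arcs of the initial cover, and an exchange in (P2)
preserves this property. So (P2) can be carried out by Lemma~\ref{le:compat}, and it
leaves fewer than $k$ free cycles. Each of them has an initial arc, which is
compatible with at least $k$ sample arcs. Thus (P3) never runs out of sample arcs,
and it ends with a tour. Every arc of this tour is long or comes from exchanging two
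compatible arcs.
\qed

\subsection{The Approximation Scheme}

\noindent{\bf Proof of Theorem~\ref{th:scatter}: }
Try every positive distance $R$ between two cities, and every skeleton with
$|Z|\le3k^3$. For fixed $k$, there are $n^{O(k^3)}$ choices. Finding a fitting cover
is a bipartite perfect matching problem with some arcs prescribed and some
forbidden. If a fitting cover exists, apply (P1)--(P3), and discard the choice if
the procedure fails to produce a tour. Return the best tour found.

If the optimum is positive, it is one of the values $R$, and Lemma~\ref{le:skel}
shows that we find a tour of value at least $(1-\eps)R$. If the optimum is zero, any
tour will do.
\qed

This also proves Theorem~\ref{th:main}(b).

\section{Longest Embeddings}
\label{sec:embed}

A planar metric need not have a partition into a few sets of small diameter. We
show that, apart from a few points, it has a partition into a few sets between which
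the {\em average} distance is close to the {\em maximum} distance. This is enough for
maximization. The construction is a metric version of the good sets in the
regularity lemma of Malliaris and Shelah for stable graphs~\cite{MS}.

\subsection{Flat Partitions}

Let $X$ be a set of cities of diameter at most $\Lambda$, and let $0<\delta<1/2$.
Call a nonempty set $B\subseteq X$ {\em flat} if, for every $x\in X$, at most
$\delta|B|$ cities $y\in B$ satisfy
\[
d(x,y)<\max_{z\in B}d(x,z)-\delta\Lambda .
\]

\begin{lemm}
\label{le:flat}
Suppose that the $(\delta/2)$-ladders in $X$ have size at most $L$, and put
$s=\lceil2/\delta\rceil L$. In polynomial time one can partition all but at most
$\delta|X|$ cities of $X$ into at most $\delta^{-s-1}$ flat sets.
\end{lemm}

\proof
It suffices to find a flat subset of size at least $\delta^s|B_1|$ in any nonempty
$B_1\subseteq X$. We can then remove such sets until at most $\delta|X|$ cities are
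left.

If $B_i$ is not flat, choose a city $x_i$ that violates the definition, and a city
$y_i\in B_i$ farthest from $x_i$. Put
\[
B_{i+1}=\{y\in B_i:\ d(x_i,y)<d(x_i,y_i)-\delta\Lambda\}.
\]
Then $|B_{i+1}|>\delta|B_i|$. We show that there are at most $s$ such steps.

Cover $(0,\Lambda]$ by $\lceil2/\delta\rceil$ intervals of the form
$(a,a+\delta\Lambda/2]$. Consider the steps $i$ for which $d(x_i,y_i)$ lies in one
of them, and let $\rho=a-\delta\Lambda/2$. Since $d(x_i,y_i)>\delta\Lambda$, we have
$0<\rho\le\Lambda$. For two such steps $i<j$ we have $y_j\in B_{i+1}$, and so
$d(x_i,y_j)<\rho$. Moreover $d(x_i,y_i)>a\ge(1+\delta/2)\rho$. These steps form a
$(\delta/2)$-ladder, so there are at most $L$ of them.
\qed

\begin{lemm}
\label{le:avg}
Let $B$ and $B'$ be flat sets, possibly equal, and let $M$ be the largest distance
between a city of $B$ and a city of $B'$. The average of $d(x,y)$ over
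$B\times B'$ is at least $M-4\delta\Lambda$.
\end{lemm}

\proof
Let $M$ be attained at $x_0\in B$. As $B'$ is flat, a fraction of at least $1-\delta$
of the cities $y\in B'$ have $d(x_0,y)\ge M-\delta\Lambda$. As $B$ is flat, for each
such $y$ a fraction of at least $1-\delta$ of the cities $x\in B$ have
$d(x,y)\ge M-2\delta\Lambda$. So the average is at least
$(1-2\delta)(M-2\delta\Lambda)\ge M-4\delta\Lambda$.
\qed

\subsection{Solving the Rounded Instance}

\noindent{\bf Proof of Theorem~\ref{th:embed}: }
Let $H$ have degree $\Delta\ge1$, and let $1/\eps$ be an integer larger than
$\Delta+1$. Choose a city $c$ with the smallest sum of distances to all cities, and
write this sum as $n\mu$. We may assume $\mu>0$. Put $\phi(x)=d(c,x)$ and
$W=\Delta n\mu$. In a random embedding each edge has expected length at least $\mu$,
so $\OPT\ge W/2$.

We first separate the cities that are far from $c$. For some
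$\tau\in\{\mu/\eps,\mu/\eps^2,\ldots,\mu/\eps^{1/\eps}\}$, the cities with
$\tau<\phi\le\tau/\eps$ have total $\phi$-value at most $\eps n\mu$. Call them
{\em middle} cities. Call a city {\em inner} if $\phi\le\tau$, and {\em outer} if
$\phi>\tau/\eps$. Put
\[
\delta=\eps\mu/\tau,\qquad\mbox{so that}\qquad \eps^{1+1/\eps}\le\delta\le\eps^2 .
\]
There are at most $\delta n$ middle cities and at most $\delta n$ outer cities. Let
$\Phi$ be the total $\phi$-value of the outer cities. We shall use the identity
$\Delta\cdot\delta n\cdot\tau=\eps W$ several times.

Apply Lemma~\ref{le:flat} to the inner cities with $\Lambda=2\tau$. This gives flat
sets $B_1,\ldots,B_m$, with $m$ bounded in terms of $\eps$ and the class of spaces. Let
$B_0$ consist of all other cities. Then $|B_0|\le3\delta n$, and the total
$\phi$-value of $B_0$ is at most $\Phi+2\eps n\mu$. For $i,j\ge1$, let $M_{ij}$ be the
largest distance between $B_i$ and $B_j$. Put $M_{ij}=0$ if $i=0$ or $j=0$.

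Next we label the vertices of $H$ with $0,\ldots,m$, using label $i$ exactly $|B_i|$
times. An edge with labels $i,j$ has value $M_{ij}$, and we maximize the total value
$V$. This takes polynomial time by dynamic programming over a tree decomposition: a
state records the labels in the current bag and the number of uses of each label. In
any embedding, an edge $xy$ that meets $B_0$ has length at most $\phi(x)+\phi(y)$.
Therefore
\begin{equation}
\label{eq:upper}
\OPT\le V+\Delta(\Phi+2\eps n\mu)+\Delta|B_0|\tau\le V+\Delta\Phi+5\eps W .
\end{equation}

Place the cities of each $B_i$ on the vertices with label $i$ by a random bijection,
independently for each $i$. By Lemma~\ref{le:avg}, an edge with labels $i,j\ge1$ has
expected length at least $M_{ij}-8\delta\tau$. For $i=j$, note that omitting the pairs
$x=y$ only raises the average. So the edges between inner cities have expected total
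length at least $V-4\eps W$. The method of conditional expectations finds a placement
that attains this bound.

Finally we make the outer cities nonadjacent. While some outer city has an outer
neighbor, swap it with a city that is neither outer nor adjacent to an outer city.
Such a city exists since $(\Delta+1)\delta<1$. An outer city that has moved never
acquires an outer neighbor again, so there are at most $\delta n$ swaps. Each destroys
at most $\Delta$ edges between inner cities, of length at most $2\tau$ each. These
edges thus retain total length at least $V-6\eps W$.

An edge from an outer city $x$ to a neighbor $y$ has length at least
$\phi(x)-\phi(y)$. The terms $\phi(y)$ sum to at most $\eps W$ for inner $y$, and to
at most $\eps W$ for middle $y$. By (\ref{eq:upper}), our embedding has length at least
\[
V+\Delta\Phi-8\eps W\ge\OPT-13\eps W\ge(1-26\eps)\OPT .
\]
\qed

\section{Normed Spaces of Growing Dimension}
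\label{sec:hard}

\subsection{Hardness for All $L_p$ Norms}

The reduction in \cite{BFJTWW} gives the two ends of each edge opposite values in a
private coordinate. Under the $L_1$ norm this does not distinguish edges from
non-edges. We give the two ends opposite {\em codewords} instead. Codes were used by
Trevisan~\cite{Trev} for the Minimum TSP in logarithmic dimension, and Kozma and
M\"omke~\cite{KM} proved hardness of the Maximum Scatter TSP in that dimension.

\medskip\noindent{\bf Proof of Theorem~\ref{th:hard}: }
Papadimitriou and Yannakakis~\cite{PY} showed that the Minimum TSP with distances $1$
and $2$ is Max-SNP-hard even when the graph $G$ of pairs at distance $1$ has bounded
degree. By \cite{ALMSS}, it has no PTAS unless P${}={}$NP. Let $G$ have vertices
$1,\ldots,n$, and partition its edges greedily into a constant number $g$ of
matchings.

Suppose that we have words $c_1,\ldots,c_n\in\{-1,1\}^t$ whose pairwise Hamming
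distances differ from $t/2$ by at most $\eta t$. We represent vertex $v$ by a point with
$g$ blocks of $t$ coordinates, one block for each matching. If the matching joins $v$
to a vertex $u<v$, the block is $-c_u$. Otherwise it is $c_v$.

The blocks of two matched vertices differ in all $t$ places. For any other two
vertices, the blocks are $\pm c_i$ and $\pm c_j$ with $i\ne j$, so they differ in $t/2$
places, up to an error of $\eta t$. Hence, up to a factor between $1-2\eta$ and
$1+2\eta$, the $L_p$ distance of two points is
\[
b=2\big((g+1)t/2\big)^{1/p}\ \mbox{ for edges of $G$,}\qquad
a=2\big(gt/2\big)^{1/p}\ \mbox{ for non-edges.}
\]
Measure lengths in units of $b-a$. Then $a$ and $b$ are constants that depend only on
$g$ and $p$. A tour of cost $C$ in the given instance uses $2n-C$ edges of $G$. Its
length in the new instance is therefore
\[
(a+2)n-C,
\]
up to an additive error of $2\eta bn$. Recall also that $n\le C\le2n$.

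The rows of a Sylvester--Hadamard matrix give words with $\eta=0$ and $t<2n$. With
these words the construction is an L-reduction, which proves Max-SNP-hardness.

For a fixed $\eta>0$, choose $t=O(\eta^{-2}\log n)$ with $2e^{-2\eta^2t}<1/n$. By
Hoeffding's inequality, each chosen word rules out less than a fraction $1/n$ of
$\{-1,1\}^t$. So $n$ suitable words can be found greedily, in polynomial time. A
$(1-\eta)$-approximate longest tour then has cost at most $1+O(\eta)$ times the
minimum. For a small enough constant $\eta$, finding such a tour is NP-hard.
\qed

\subsection{Tightness}

Theorem~\ref{th:patch} shows that the dimension in Theorem~\ref{th:hard} cannot be
lowered. The first part of the next statement also follows from Shenmaier's
results~\cite{Shen}.

\begin{coro}
The Maximum TSP has a PTAS for arbitrary norms in dimension $D=o(\log n)$. It also has
a PTAS for polyhedral norms whose unit ball has $o(n)$ facets, in any dimension.
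\end{coro}

\proof
By Theorem~\ref{th:patch}(a), it suffices to show that $\eps$-comatchings have size
$o(n)$ for each fixed $\eps$. The points $q_2,q_3,\ldots$ of a comatching lie within
distance $R$ of $p_1$, and $d(q_i,q_j)\ge d(p_i,q_i)-d(p_i,q_j)>\eps R$. Comparing
volumes bounds the size by $1+(1+2/\eps)^D$.

For a polyhedral norm, write $\|x\|=\max_h h\cdot x$, with one vector $h$ for each
facet. If the same $h$ attains the maximum for $p_i-q_i$ and for $p_j-q_j$, then
\[
d(p_i,q_j)+d(p_j,q_i)\ge h\cdot(p_i-q_j)+h\cdot(p_j-q_i)\ge2R,
\]
which is impossible in a comatching. So the size is at most the number of facets.
\qed

In particular, the $L_\infty$ norm admits a PTAS in dimension $o(n)$. The reduction
of \cite{BFJTWW}, applied to graphs of bounded degree, excludes one in dimension
$O(n)$ unless P${}={}$NP. The critical dimension is thus of order $\log n$ for every
finite $p$, and of order $n$ for $p=\infty$.

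\section{Conclusion}
\label{sec:conc}

Long tours can be approximated well in many spaces that have no bounded dimension,
among them planar and minor-free metrics. Comatchings are the only obstruction to the
asymptotic tightness of the cycle cover bound. Excluding ladders also gives
approximation schemes for the bottleneck objective and for more general spanning
structures.

Several questions remain. Theorem~\ref{th:patch} characterizes the tightness of a
particular bound, and a class with large comatchings may still have a PTAS for other
reasons. We do not know whether bounded comatchings suffice for the Maximum Scatter
TSP, or whether its scheme can be made to run in time $f(\eps)\,n^{O(1)}$. The
dependence on $\eps$ that we inherit from Proposition~\ref{pr:BP} is very large, and
we have not tried to reduce it. Finally, our methods are approximate, and they do not
address the conjecture of \cite{BFJTWW} on the exact complexity of the Maximum TSP in
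the Euclidean plane.

\end{document}
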